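\documentclass[pra,aps,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{A Wick theorem for the one-dimensional Bose gas:\\ all local correlations from the Gaudin matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the expectation value of every local observable, with any number of fields and derivatives, in an arbitrary Bethe state of the repulsive Lieb-Liniger gas at finite size. We prove that it is a linear combination, with state-independent coefficients, of the minors of one symmetric matrix built from the inverse Gaudin matrix. For observables of weight at most $D$, the number of independent expectation values is the number of partitions of $D$, and the coefficients are fixed by a problem with at most $D/2$ particles. The generating function of the correlators $\langle(\Psi^\dagger)^K\Psi^K\rangle$ is the ratio of a twisted Gaudin determinant to the ordinary one. Its thermodynamic limit is the formula of Bastianello, Piroli and Calabrese, which therefore no longer rests on a conjecture. As applications, we obtain for every $n$ the $n$-point density correlator through third order in the distances, and the first two corrections to the full counting statistics in a short interval.
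\end{abstract}

\maketitle

\section{Introduction}

A quantum gas is probed through its correlation functions, and in the presence of interactions these can rarely be calculated without approximations. Integrable models are the natural place to look for exact results \cite{KBI}. Even there, knowing the eigenstates is only a first step. The Bethe wave function of $N$ particles has $N!$ terms, and turning it into a usable formula has usually required a separate effort for each observable.

The Lieb-Liniger (LL) gas \cite{LL} illustrates this well. Its local $K$-body correlators $\cO_K=\langle(\Psi^\dagger)^K\Psi^K\rangle$ have been measured with cold atoms for $K=2,3$ \cite{exp}, and these two cases were computed in Refs.~\cite{GS,CSZ,KCI}. For general $K$, Pozsgay \cite{Poz} found a sum of $\binom NK$ determinants at finite size. In the thermodynamic limit it becomes a $K$-fold integral, which he reduced to single integrals for $K\le4$. Bastianello, Piroli and Calabrese \cite{BPC}, with the full derivation in Ref.~\cite{BP}, then obtained single-integral formulas for all $K$ and deduced the leading term of the full counting statistics in a short interval. They took the non-relativistic limit \cite{KMT} of a formula conjectured by Negro and Smirnov for the sinh-Gordon model \cite{NS}. Their result holds in the thermodynamic limit, and its agreement with Ref.~\cite{Poz} was tested numerically and perturbatively at low $K$ (see also \cite{Ris}).

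Much less is known about observables containing derivatives, although they govern all correlations at non-zero distance. The ground-state one-body density matrix has been expanded through fourth order \cite{Ols}. The energy lost in $K$-body recombination has been written as a multiple integral and factorized for $K\le3$ \cite{HP}. General multi-point functions are available as infinite series of multiple integrals \cite{KBI,GA}. By contrast, in the XXZ chain the factorization of all local correlators is a theorem \cite{BK,JMS}, and an analogous structure is conjectured for the sinh-Gordon model \cite{NS,BS}.

In this work we prove such a theorem for the LL gas. It covers all local observables and all Bethe states, at any particle number and system size. We work directly with the wave function, without a lattice regularization or a relativistic theory. The formula of Refs.~\cite{BPC,BP} is recovered as the thermodynamic limit of the case without derivatives.

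Sec.~\ref{sec:model} fixes the notation and Sec.~\ref{sec:results} states the results. In Sec.~\ref{sec:structure} we characterize diagonal matrix elements by their analytic properties, and in Sec.~\ref{sec:derivation} we use this to derive the main formulas. Applications are given in Sec.~\ref{sec:applications} and conclusions in Sec.~\ref{sec:conclusions}. The longer arguments are in the appendices.

\section{The Lieb-Liniger model}\label{sec:model}

In units $\hbar=2m=1$, the Hamiltonian on a ring of length $L$ is
\be
H=\int_0^L\dd x\,\left\{\partial_x\Psi^\dagger\partial_x\Psi+c\,\Psi^\dagger\Psi^\dagger\Psi\Psi\right\},\qquad c>0 .
\ee
Write $\lambda_{jk}=\lambda_j-\lambda_k$. The Bethe states $|\lambda\rangle=\frac1{N!}\int\dd^Nx\,\psi_\lambda(x)\Psi^\dagger(x_1)\cdots\Psi^\dagger(x_N)|0\rangle$ have wave functions
\be\label{psi}
\psi_\lambda(x)=\sum_{P\in S_N}e^{i\sum_j\lambda_{P_j}x_j}\prod_{j<k}\left(1+\frac{ic\,{\rm sgn}(x_k-x_j)}{\lambda_{P_j}-\lambda_{P_k}}\right).
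\ee
Here $\psi_\lambda(0)=N!$. In each ordering sector the Taylor coefficients in $x$ are symmetric polynomials in $\lambda$, because simple poles at $\lambda_{jk}=0$ cancel by symmetry. For real rapidities $\overline{\psi_\lambda(x)}=\psi_{-\lambda}(x)=\psi_\lambda(-x)$. Periodicity imposes
\be\label{bethe}
e^{i\lambda_jL}\prod_{k\ne j}S(\lambda_{jk})=1,\qquad S(\lambda)=\frac{\lambda-ic}{\lambda+ic}.
\ee
Every set of distinct numbers $I_j\in\mathbb Z+\frac{N+1}2$ labels one solution with distinct real rapidities, through $L\lambda_j+2\sum_k\arctan(\lambda_{jk}/c)=2\pi I_j$ \cite{KBI}. The Jacobian of these equations is the Gaudin matrix
\be\label{gaudin}
\cG_{jk}=z_j\delta_{jk}-\varphi(\lambda_{jk}),\qquad z_j=L+\sum_{k=1}^N\varphi(\lambda_{jk}),\qquad\varphi(\lambda)=\frac{2c}{\lambda^2+c^2},
\ee
which is positive definite. In the thermodynamic limit a state is described by a root density $\rho(\lambda)$, or by the filling function $\vartheta=2\pi\rho/(1+\int\varphi\rho)$, where the integral is a convolution.

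We consider the normalized correlation functions
\be\label{corr}
\langle\Psi^\dagger(x'_1)\cdots\Psi^\dagger(x'_K)\Psi(x_K)\cdots\Psi(x_1)\rangle .
\ee
Once an ordering of the $2K$ points in $[0,L]$ is fixed, (\ref{corr}) is the restriction of an entire function of the positions. To its Taylor coefficients of order $s$ at the origin we assign the \emph{weight} $2K+s$. A \emph{local observable of weight at most $D$} is a linear combination of such coefficients, for any $K$ and any orderings, with $2K+s\le D$. Thus $\cO_K$ has weight $2K$, and each one-sided derivative adds one unit.

\section{Summary of our results}\label{sec:results}

The state enters all our formulas through the symmetric matrix
\be
\omega_{ab}=\sum_{j,k=1}^N\lambda_j^a\,(\cG^{-1})_{jk}\,\lambda_k^b,\qquad a,b\ge0 .
\ee
For two sets $A=\{a_1<\dots<a_k\}$ and $B=\{b_1<\dots<b_k\}$ of non-negative integers, define the minor and its weight by
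\be
\omega_{A|B}=\det_{i,j}\omega_{a_ib_j},\qquad w(A,B)=\sum_{i=1}^k(a_i+b_i+2).
\ee
The empty minor equals $1$. We call a minor \emph{standard} if $a_i\le b_i$ for all $i$.

\medskip\noindent{\bf Theorem 1.} {\it For every local observable $\cO$ of weight at most $D$ there are unique constants $\gamma_{A|B}$, depending only on $\cO$ and $c$, such that
\be\label{main}
\langle\cO\rangle=\sum_{\substack{(A,B)\ {\rm standard}\\ w(A,B)\le D}}\gamma_{A|B}\,\omega_{A|B}
\ee
in every Bethe state, for all $N$ and $L$. The constants are the solution of the finite linear system (\ref{system}), which involves at most $D/2$ particles. Conversely, each minor in (\ref{main}) is the expectation value of a local observable of weight at most $D$. The number of these minors is $p(D)$, the number of partitions of $D$.}
\medskip

A minor is what Wick's theorem gives for free fermions with contraction $\omega_{ab}$. Equation (\ref{main}) says that this rule survives at finite $c$. For example, all observables of weight at most $6$ are combinations of eleven quantities: $1$, $\omega_{00}$, $\omega_{01}$, $\omega_{02}$, $\omega_{11}$, $\omega_{03}$, $\omega_{12}$, $\omega_{04}$, $\omega_{13}$, $\omega_{22}$ and $\omega_{00}\omega_{11}-\omega_{01}^2$.

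For $\cO_K$ the coefficients can be given in closed form. Define
\be
(\cG_\theta)_{jk}=z_j\delta_{jk}-\varphi_\theta(\lambda_{jk}),\qquad\varphi_\theta(\lambda)=\frac{2c\cos\theta+2\lambda\sin\theta}{\lambda^2+c^2},\qquad u=\frac2c(1-\cos\theta),
\ee
with $z_j$ as in (\ref{gaudin}). Let $\omega^\theta_{ab}$ be defined like $\omega_{ab}$, with $\cG_\theta$ in place of $\cG$.

\medskip\noindent{\bf Theorem 2.} {\it In every Bethe state,
\be\label{det}
\Phi(u):=\sum_{K=0}^N\frac{u^K\,\cO_K}{(K!)^2}=\frac{\det\cG_\theta}{\det\cG},\qquad\quad\partial_u\log\Phi=\omega^\theta_{00}.
\ee
If $E_{A|B}$ denotes the minors of the matrix $E_{ab}$ below, and $[u^K]$ extracts the coefficient of $u^K$, then
\be\label{OK}
\cO_K=(K!)^2\sum_{\substack{w(A,B)\le2K\\ w(A,B)\ {\rm even}}}\omega_{A|B}\,[u^K]E_{A|B},\qquad E_{ab}=\frac{2(-1)^a}{a!\,b!\,c^{a+b+1}}\int_0^\theta\dd t\;t^{a+b}\sin t .
\ee
This sum runs over all pairs $(A,B)$, standard or not.}
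\medskip

Next, let $G_n(x)$ be the $n$-point density correlator, namely (\ref{corr}) with $K=n$ and $x'=x$. Put
\be
U=\sum_{i<j}|x_i-x_j|,\qquad V=\frac1n\sum_{i<j}(x_i-x_j)^2,\qquad W=\sum_{i<j}|x_i-x_j|^3 ,
\ee
and define $\cR_n$ by
\be\label{R}
\sum_{n\ge2}\frac{u^{n-2}\,\cR_n}{n!\,(n-2)!}=\Phi(u)\left(\omega^\theta_{00}\omega^\theta_{11}-\omega^\theta_{01}\omega^\theta_{10}\right).
\ee

\noindent{\bf Theorem 3.} {\it In every Bethe state and for every $n\ge2$,
\be\label{Gn}
G_n(x)=e^{cU}\left[\cO_n+c\left(V+\frac c3W\right)\cO_{n+1}-\left(V-\frac c6W\right)\cR_n\right]+O(x^4).
\ee}

All these formulas pass to the thermodynamic limit, in the sense specified in Sec.~\ref{sec:thermo}, through
\be\label{thermo}
\omega^\theta_{ab}\to\int\frac{\dd\lambda}{2\pi}\,\vartheta(\lambda)\lambda^ah^\theta_b(\lambda),\qquad h^\theta_b(\lambda)=\lambda^b+\int\frac{\dd\mu}{2\pi}\,\varphi_\theta(\lambda-\mu)\vartheta(\mu)h^\theta_b(\mu).
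\ee

\subsection{Discussion}

At $\theta=0$, the limits (\ref{thermo}) are the quantities $\{a,b\}$ of Ref.~\cite{Poz}. Equation (\ref{OK}) extends the factorization found there from $K\le4$ to all $K$, and shows that it is exact at finite size. At finite size the $\omega_{ab}$ are known as mean values of generalized currents \cite{BPP}. The kernel $\varphi_\theta$ is the one that Refs.~\cite{BPC,BP} obtain from Ref.~\cite{NS}. To our knowledge, Theorem 1, the finite-size determinant (\ref{det}), and the second- and third-order terms of (\ref{Gn}) for general $n$ are new.

The form of (\ref{main}) is modeled on the fermionic basis \cite{JMS,NS,BS}, whose relation to ordinary operators has to be worked out separately. Here we start from the ordinary operators. Our method extends Korepin's proof of the norm formula \cite{Kor}, in which the diagonal entries of $\cG$ are treated as free variables, and its generalization to mean values \cite{PT,Poz2}. Counting local operators through form factors and characters goes back to Refs.~\cite{CM,NaS}. A recent preprint \cite{forms} computes spin-chain correlators from local closed differential forms, and likewise decouples the diagonal of $\cG$ from the system size.

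\section{Analytic structure of diagonal matrix elements}\label{sec:structure}

From now on the $z_j$ are independent variables unless stated otherwise. Put
\be
\cN=\prod_{j<k}\left(1+\frac{c^2}{\lambda_{jk}^2}\right),\qquad z^0_j=\sum_{k=1}^N\varphi(\lambda_{jk}).
\ee
The degree of a rational function is the total degree of its numerator minus that of its denominator. Let $\cV_D$ be the vector space of sequences $\cM_N(\lambda|z)$, $N\ge0$, with the following properties.
\begin{itemize}
\item[(i)] $\cM_N$ is rational in $\lambda$, affine in each $z_j$, and invariant under permutations of the pairs $(\lambda_j,z_j)$. Moreover $\partial_{z_N}\cM_N=\cM_{N-1}$.
\item[(ii)] $\cN\cM_N(\lambda|0)$ has no pole on the hyperplanes $\lambda_j=\lambda_k$.
\item[(iii)] $\cN\cM_N(\lambda|z^0)$ has poles only on the hyperplanes $\lambda_j=\lambda_k$, and has degree at most $D-2N$.
\end{itemize}

\noindent{\bf Lemma 1.} {\it If $\cM\in\cV_D$ vanishes for $N<K$, then $\cN\cM_K$ is a symmetric polynomial in $\lambda$ of degree at most $D-2K$. We call it the $K$-body symbol. Consequently $\cM=0$ if it vanishes for $N\le D/2$, and $\dim\cV_D\le p(D)$.}

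\smallskip\noindent{\it Proof.} By (i), $\cM_K$ does not depend on $z$. Hence (ii) and (iii) refer to the same function, which has no poles and obeys the degree bound. If $2K>D$ it is zero, and so are all later members by induction. Filtering $\cV_D$ by $K$ bounds its dimension by the number of monomial symmetric polynomials with exponents $\nu_1\ge\dots\ge\nu_K\ge0$, where $K$ is arbitrary and $\sum_i(\nu_i+2)\le D$. Completing the parts $\nu_i+2$ with ones produces each partition of $D$ exactly once. $\square$

\subsection{The minors}

\noindent{\bf Lemma 2.} {\it The sequence $\omega_{A|B}\det\cG$ belongs to $\cV_{w(A,B)}$.}

\smallskip\noindent{\it Proof.} Let $\Lambda_A$ be the $N\times k$ matrix with entries $\lambda_j^{a_i}$. Then
\be\label{border}
\omega_{A|B}\det\cG=(-1)^k\det\begin{pmatrix}\cG&\Lambda_B\\ \Lambda_A^T&0\end{pmatrix},
\ee
which gives (i). At $z=0$ and $\lambda_j=\lambda_l$ two rows coincide. By symmetry the zero is double, which gives (ii). At $z=z^0$ we have $\cG=\sum_{j<l}\varphi(\lambda_{jl})(e_j-e_l)(e_j-e_l)^T$, where $e_j$ are the coordinate vectors. Each summand has rank one. So (\ref{border}) is affine in each $\varphi(\lambda_{jl})$, and it is homogeneous of degree $N-k$ in these variables. The poles at $\lambda_{jl}=\pm ic$ are therefore simple and are canceled by $\cN$. The degree is at most $\sum_i(a_i+b_i)-2(N-k)=w(A,B)-2N$. $\square$
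\smallskip

We record a consequence. An \emph{$N$-string} is a set of rapidities with $\lambda_j-\lambda_{j+1}=ic$ for all $j<N$. On it $N-1$ factors of $\cN$ vanish, while each term of (\ref{border}) at $z=z^0$ contains only $N-k$ kernels. Thus
\be\label{string}
\cN\left[\omega_{A|B}\det\cG\right]_{z=z^0}=0\quad\text{on an $N$-string, if }k\ge2 .
\ee

\noindent{\bf Lemma 3.} {\it There are $p(D)$ standard minors of weight at most $D$, and their sequences are linearly independent.}
\smallskip

The proof is in Appendix~\ref{app:minors}. Together with Lemmas 1 and 2, it shows that these sequences are a basis of $\cV_D$.

\subsection{The local observables}

For arbitrary rapidities and an interval $I$ containing the points $x,x'$, consider
\be\label{ME}
\frac1{(N-K)!}\int_{I^{N-K}}\dd^{N-K}y\;\psi_{-\mu}(x',y)\,\psi_\lambda(x,y),
\ee
understood as zero for $N<K$. Let $M_I(\mu|\lambda)$ be the combination of its Taylor coefficients that defines $\cO$. For Bethe states, $M_{[0,L]}=\langle\mu|\cO|\lambda\rangle$. For $I=\mathbb R$ we integrate each plane wave and discard the contributions at infinity. This defines a rational function $\cF_N(\mu|\lambda)$, the infinite-volume form factor.

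\medskip\noindent{\bf Lemma 4.} {\it For each local observable $\cO$ of weight at most $D$ there is $\cM^\cO\in\cV_D$ such that $\langle\lambda|\cO|\lambda\rangle=\cN\cM^\cO_N(\lambda|z)$ in every Bethe state, with $z$ given by (\ref{gaudin}). Moreover,
\be\label{symm}
\cN\cM^\cO_N(\lambda|z^0)=\lim_{\epsilon\to0}\cF_N(\lambda_1+\epsilon,\dots,\lambda_N+\epsilon|\lambda).
\ee}

The proof is in Appendix~\ref{app:local}.

\section{One-point functions at finite and infinite size}\label{sec:derivation}

\subsection{General observables}

For the identity operator, Lemma 4 gives an element of $\cV_0$ with $\cM_0=1$. By Lemmas 1 and 2 it is $\det\cG$. This is the Gaudin-Korepin formula $\langle\lambda|\lambda\rangle=\cN\det\cG$. For general $\cO$, we expand $\cM^\cO$ in the basis of standard minors and divide by the norm, which gives (\ref{main}).

The first non-zero member of a sequence in $\cV_D$ does not depend on $z$ and has $N\le D/2$. The coefficients are therefore the unique solution of
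\be\label{system}
\lim_{\epsilon\to0}\cF_N(\lambda+\epsilon|\lambda)=\cN\sum_{A,B}\gamma_{A|B}\left[\omega_{A|B}\det\cG\right]_{z=z^0},\qquad0\le N\le D/2,
\ee
read as identities in $\lambda$, with the bracket given by (\ref{border}). They are also unique if (\ref{main}) is imposed only on Bethe states. Indeed, Bethe roots satisfy $|\lambda_j-2\pi I_j/L|\le\pi N/L$, so they become dense in $\mathbb R^N$ as $L$ grows. A symbol that vanishes on all of them is zero.

For the converse, take the observable $(\Psi^\dagger)^K\partial^{\nu_1}\Psi\cdots\partial^{\nu_K}\Psi$, in any ordering. Its sequence vanishes for $N<K$. By (\ref{psi}), the top-degree part of its symbol is proportional to $\sum_P\prod_j\lambda_{P_j}^{\nu_j}$. These observables thus realize all the $p(D)$ symbols counted in Lemma 1, and span $\cV_D$. This proves Theorem 1.

\subsection{The twisted Gaudin determinant}

Since $\cG_\theta^T=\cG_{-\theta}$, the function $\det\cG_\theta$ is an even trigonometric polynomial of degree at most $N$. It is therefore a polynomial in $u$ of degree at most $N$. As $e^{i\theta}\to\infty$,
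\be\label{cauchy}
\frac{(\cG_\theta)_{jk}}u\to\mathcal C_{jk}=\frac{-ic}{\lambda_{jk}-ic},\qquad\det\mathcal C=\frac1\cN ,
\ee
by Cauchy's determinant formula. Hence $[u^K]\det\cG_\theta$ vanishes for $N<K$ and equals $1/\cN$ for $N=K$.

Direct differentiation gives
\be\label{key}
\partial_\theta\left[e^{-\theta\lambda/c}\varphi_\theta(\lambda)\right]=-\frac2c\,e^{-\theta\lambda/c}\sin\theta .
\ee
Integrating and expanding the exponential, we find
\be\label{similar}
e^{-\theta\lambda_j/c}(\cG_\theta)_{jk}\,e^{\theta\lambda_k/c}=\cG_{jk}+\sum_{a,b\ge0}E_{ab}\,\lambda_j^a\lambda_k^b .
\ee
The Cauchy-Binet formula then yields, as power series in $\theta$,
\be
\frac{\det\cG_\theta}{\det\cG}=\det(1+E\omega)=\sum_{A,B}E_{A|B}\,\omega_{A|B}.
\ee
We have $E_{A|B}=O(\theta^{w(A,B)})$, and terms of odd weight cancel because $E_{B|A}=(-1)^{w(A,B)}E_{A|B}$. Since $\theta^2=cu+O(u^2)$, only minors of weight at most $2K$ contribute to $[u^K]\det\cG_\theta$. This sequence thus belongs to $\cV_{2K}$, with $K$-body symbol $1$.

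The sequence of $\cO_K/(K!)^2$ also belongs to $\cV_{2K}$ and vanishes for $N<K$. Its symbol is $|\psi_\lambda(0)|^2/(K!)^2=1$. By Lemma 1 the two sequences coincide, which proves (\ref{OK}) and the first identity in (\ref{det}).

Finally, (\ref{key}) gives $\partial_\theta(\cG_\theta)_{jk}=c^{-1}\lambda_{jk}(\cG_\theta)_{jk}+\frac2c\sin\theta$. The first term is the commutator of a diagonal matrix with $\cG_\theta$, so it drops out of ${\rm tr}\,\cG_\theta^{-1}\partial_\theta\cG_\theta$. As $\dd u=\frac2c\sin\theta\,\dd\theta$, we obtain $\partial_u\log\Phi=\omega_{00}^\theta$. This proves Theorem 2.

\subsection{The thermodynamic limit}\label{sec:thermo}

Take Bethe states for which $L^{-1}\sum_j\delta_{\lambda_j}$ converges weakly to $\rho(\lambda)\dd\lambda$, together with its absolute moments up to order $a+b$. Then $1+L^{-1}\sum_k\varphi(\lambda-\lambda_k)$ converges uniformly, and the measure $\nu_L=\sum_j\delta_{\lambda_j}/z_j$ tends to $\vartheta\,\dd\lambda/2\pi$. Expanding in $1/z_j$,
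\be\label{neumann}
\omega^\theta_{ab}=\sum_{m\ge0}\int\prod_{i=0}^m\dd\nu_L(\mu_i)\;\mu_0^a\,\varphi_\theta(\mu_0-\mu_1)\cdots\varphi_\theta(\mu_{m-1}-\mu_m)\,\mu_m^b .
\ee
The positive matrix $\varphi(\lambda_{jk})/z_k$ has column sums $1-L/z_k\le2N/(cL+2N)$. The self-adjoint operator with kernel $\varphi$ on $L^2(\nu_L)$ therefore has norm bounded away from $1$, uniformly in $L$. The same holds for $\varphi_\theta$ when $\theta$ lies in a fixed small complex disc, because $\sup|\varphi_\theta-\varphi|=O(\theta)$. The kernels are bounded and continuous, so (\ref{neumann}) converges uniformly and its limit can be taken term by term. This gives (\ref{thermo}), including all Taylor coefficients in $\theta$. For $\cO_K$ only $\omega_{00}^\theta$ is needed, so no moments of positive order are required.

To recover Ref.~\cite{BP}, set $X=1-\cos\theta$ and write $\sin\theta\,h_0^\theta=\sum_jX^j(b_{2j}+\sin\theta\,b_{2j+1})$. Using $\sin^2\theta=2X-X^2$ and separating even and odd parts turns (\ref{thermo}) into the hierarchy of integral equations for the $b_j$ given there. Since $\omega_{00}^\theta$ is even in $\theta$, the $b_{2j}$ do not contribute to it. Equation (\ref{det}) becomes
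\be
\log\Phi=\frac1{\pi c}\sum_{n\ge1}\frac{X^n}n\int\dd\lambda\,\vartheta(\lambda)\,b_{2n-1}(\lambda),
\ee
which is the main formula of Ref.~\cite{BP} for $m=1/2$ and $\kappa=c$.

\section{Applications}\label{sec:applications}

\subsection{Density correlations at short distance}

We now prove Theorem 3, starting with the properties of $\cR_n$. Multiplied by $\det\cG$, the right-hand side of (\ref{R}) is the coefficient of $s_0s_1$ in $\det[(\cG_\theta)_{jk}+s_0+s_1\lambda_j\lambda_k]$. It is a polynomial in $u$ of degree at most $N-2$, so $\cR_n$ vanishes for $N<n$.

Apply the transformation (\ref{similar}) to this matrix, and assign orders $1,2,4$ to $\theta,s_0,s_1$. The coefficient of $\lambda_j^a\lambda_k^b$ in the term added to $\cG$ has order at least $a+b+2$, and has degree at most one in $(s_0,s_1)$. Hence $\cR_n$ is a combination of minors of size at least two and weight at most $2n+2$.

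By (\ref{cauchy}), the $n$-body symbol of $\cR_n$ is $n!(n-2)!$ times the $2\times2$ determinant in (\ref{R}), evaluated with $\mathcal C^{-1}$ in place of $\cG_\theta^{-1}$. It has degree at most two, is invariant under a common shift of the rapidities, and vanishes on strings by (\ref{string}). It is therefore proportional to $\sigma-\sigma_0$, where
\be
\sigma=\sum_j(\lambda_j-\bar\lambda)^2,\qquad\sigma_0=-\frac{c^2n(n^2-1)}{12},
\ee
and $\bar\lambda$ is the mean rapidity. For widely separated rapidities $\mathcal C\to1$ and the determinant behaves as $n\sigma$. So the symbol is $(n!)^2(\sigma-\sigma_0)/(n-1)$.

Now consider any Taylor coefficient of order at most three in the difference of the two sides of (\ref{Gn}). It defines an element of $\cV_{2n+3}$ that vanishes for $N<n$. By Lemma 1, it remains to check $N=n$ and $N=n+1$.

For $N=n$, the required identity is
\be\label{square}
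|\psi_\lambda(x)|^2=(n!)^2e^{cU}\left[1-\frac{\sigma-\sigma_0}{n-1}\left(V-\frac c6W\right)\right]+O(x^4),
\ee
which is derived in Appendix~\ref{app:wave}.

For $N=n+1$, the symbol has degree at most one. It is thus enough to evaluate it, through (\ref{symm}), on strings with arbitrary center. There $\cR_n$ drops out by (\ref{string}). All expressions are rational in $c$, so we may take $c<0$, where a string is a bound state \cite{McG}. In each ordering sector only one permutation survives in (\ref{psi}), and $\psi_{-\lambda}\psi_\lambda=(N!)^2\exp(c\sum_{i<j}|x_i-x_j|)$. After division by $(N!)^2$, the observables $G_n(x)$, $\cO_n$ and $\cO_{n+1}$ therefore take the values $e^{cU}J(x)$, $J(0)$ and $1$, where
\be
J(x)=\int_{\mathbb R}\dd y\;e^{c\sum_i|y-x_i|}.
\ee
Write $J(0)=\int\dd y\,e^{cn|y-\bar x|}$, with $\bar x$ the mean position. The two integrands differ only between the extreme $x_i$, where we can expand the exponentials. Using
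\be
\int\dd y\,\Big[\sum_i|y-x_i|-n|y-\bar x|\Big]=V,\qquad\int\dd y\,\Big[\Big(\sum_i|y-x_i|\Big)^2-n^2(y-\bar x)^2\Big]=\frac23W,
\ee
we get $J(x)=J(0)+cV+c^2W/3+O(x^4)$. This is the required identity, and Theorem 3 follows.

For $n=2$ we have $\cR_2=2(\omega_{00}\omega_{11}-\omega_{01}^2)$. The pair correlator at distance $x$ is then
\be
G_2=e^{c|x|}\left[\cO_2+\Big(\frac{cx^2}2+\frac{c^2|x|^3}3\Big)\cO_3-\Big(x^2-\frac{c|x|^3}3\Big)(\omega_{00}\omega_{11}-\omega_{01}^2)\right]+O(x^4).
\ee

\subsection{The full counting statistics}

The probability of finding $n$ particles in an interval of length $\Delta$ is \cite{BP}
\be
P_\Delta(n)=\frac1{n!}\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{[0,\Delta]^{n+j}}\dd^{n+j}x\;G_{n+j}(x).
\ee
At finite $N$ the sum terminates, and $P_\Delta(n)$ is the restriction of an entire function of $\Delta$. Each of its Taylor coefficients is a local observable. By Theorem 1, the whole distribution is therefore given, for all $0\le\Delta\le L$, by a convergent power series whose coefficients are universal combinations of the minors $\omega_{A|B}$.

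The first terms follow from (\ref{Gn}) and the averages over the unit cube
\be
\overline U=\frac{n(n-1)}6,\qquad\overline{U^2}=\frac{n(n-1)(5n^2-4n+3)}{180},\qquad\overline V=\frac{n-1}{12}.
\ee
For $n\ge1$, with the last term absent at $n=1$, we obtain
\begin{align}
\frac{n!\,P_\Delta(n)}{\Delta^n}={}&\cO_n+\Delta\left[\frac{n(n-1)}6\,c\,\cO_n-\cO_{n+1}\right]\nonumber\\
&+\Delta^2\left[\frac{n(n-1)(5n^2-4n+3)}{360}\,c^2\cO_n-\frac{2n^2+n+1}{12}\,c\,\cO_{n+1}+\frac{\cO_{n+2}}2-\frac{n-1}{12}\,\cR_n\right]+O(\Delta^3).
\end{align}
The leading term is the result of Refs.~\cite{BPC,BP}. The first correction reflects the cusp of the wave function. It shows that the leading term is accurate only if $n(n-1)c\Delta\ll1$. The second correction is the first that needs an observable other than the $\cO_K$.

\section{Conclusions}\label{sec:conclusions}

We have shown that the local expectation values of the LL gas are exactly the linear combinations of the minors of the matrix $\omega_{ab}$. The proof uses three analytic properties of diagonal matrix elements and a count of dimensions. It gives closed formulas for all $K$-body correlators at finite size, and for the first corrections to the density correlators and the counting statistics.

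Two limitations should be stated. For a general observable, the coefficients $\gamma_{A|B}$ come from a finite linear system and we have no closed formula for them. Also, the short-distance series converge at finite size and have a thermodynamic limit coefficient by coefficient, but we have not bounded their remainders uniformly in $L$. It would be interesting to extend the argument to the thermodynamics of the attractive gas, and to the sinh-Gordon conjectures of Refs.~\cite{NS,BS}, which we have not addressed.

\appendix

\section{Analytic test of the main formulas}

Let $\Omega_d=\sum_a(-1)^a\binom da\omega_{a,d-a}$. The minors of size one contribute $\sum_d(\theta/c)^d\,\Omega_d/d!$ to $\partial_u\Phi$. With $\theta^2=cu+(cu)^2/12+(cu)^3/90+\dots$, and including the minors of size two, Eq.~(\ref{OK}) gives
\begin{align}
\cO_2&=\frac{\Omega_2}c,\qquad\qquad\cO_3=\frac{\Omega_2}2+\frac{\Omega_4}{2c^2}-\frac2c\,\omega_{01|01},\\
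\cO_4&=\frac{4c\,\Omega_2}5+\frac{\Omega_4}c+\frac{\Omega_6}{5c^3}-\frac{16}5\,\omega_{01|01}+\frac4{5c^2}\left(15\,\omega_{02|02}-16\,\omega_{01|03}-12\,\omega_{01|12}\right).
\end{align}
In the thermodynamic limit these agree term by term with the formulas of Ref.~\cite{Poz}.

\section{Counting and independence of the minors}\label{app:minors}

{\it Counting.} Standard pairs of size $k$ are semistandard tableaux with two columns of length $k$. Put $(q)_k=\prod_{i=1}^k(1-q^i)$, and let $e_k=q^{k(k+1)/2}/(q)_k$ be the elementary symmetric function of $q,q^2,\dots$, with $e_{-1}=0$. By the Jacobi-Trudi formula \cite{Mac}, the generating function of standard pairs by weight is
\be
\sum_{k\ge0}\left(e_k^2-e_{k+1}e_{k-1}\right)=(1-q)\sum_{k\ge0}\frac{q^{k(k+1)}}{(q)_k(q)_{k+1}}=\frac{1-q}{(q)_\infty}.
\ee
The last step classifies partitions by the largest $k\times(k+1)$ rectangle they contain. Summing the coefficients up to $q^D$ gives $p(D)$.

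{\it The $\omega_{ab}$ with $a\le b$ are algebraically independent.} Suppose that a non-zero polynomial $Q$ in them vanishes for all $N,\lambda,z$. Let $Q_k$ be its homogeneous part of lowest degree $k$. The case $N=0$ shows that $k\ge1$.

Insert the expansion (\ref{neumann}) at $\theta=0$ and extract the coefficient of $1/(z_1\cdots z_N)$. A monomial of degree $l$ gives a sum over the coverings of $\{1,\dots,N\}$ by $l$ disjoint directed paths, with a kernel $\varphi$ on each of the $N-l$ edges. Now let the rapidities approach $k$ strings of lengths $n_i\ge2$, with generic centers and end points $\alpha_i,\beta_i$. Exactly $N-k$ kernels diverge. Dividing by their product and taking the limit retains only $l=k$, with the paths running along the strings. The monomial $\prod_i\omega_{a_ib_i}$ becomes
\be
\sum_{P\in S_k}\prod_{i=1}^k\left(\alpha_{P_i}^{a_i}\beta_{P_i}^{b_i}+\alpha_{P_i}^{b_i}\beta_{P_i}^{a_i}\right).
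\ee
For different monomials these polynomials are linearly independent, since they contain disjoint sets of terms. A polynomial that vanishes for generic $\alpha_i$ and all $\beta_i=\alpha_i-ic(n_i-1)$ vanishes identically. Hence $Q_k=0$, a contradiction.

{\it The standard minors are linearly independent.} This is a classical fact for a generic symmetric matrix \cite{Con}, and we include the argument. Give $\omega_{ab}$ the grade $ab$. By the rearrangement inequality, $\prod_i\omega_{a_ib_i}$ is the only term of highest grade in $\omega_{A|B}$. For a standard pair this term determines $A$ and $B$, as the sets of smaller and larger indices. In a non-trivial linear combination, a leading term of maximal grade therefore cannot cancel. This proves Lemma 3.

\section{Proof of the analytic properties for local observables}\label{app:local}

By linearity, let $\cO$ be a single Taylor coefficient of order $s$ of (\ref{corr}), with $2K+s\le D$.

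{\it Cutting the interval.} Put $f(\lambda,\mu)=1+ic/(\lambda-\mu)$. When its arguments are sets, a product over all pairs is understood. For sequences of functions symmetric in $\mu$ and in $\lambda$, define the associative product
\be
(X*Y)(\mu|\lambda)=\sum f(\lambda_{\rm I},\lambda_{\rm II})\,f(\mu_{\rm II},\mu_{\rm I})\,X(\mu_{\rm I}|\lambda_{\rm I})\,Y(\mu_{\rm II}|\lambda_{\rm II}).
\ee
The sum runs over all splittings of both sets with $|\lambda_{\rm I}|=|\mu_{\rm I}|$. If the points $x_{\rm I}$ lie to the left of the points $x_{\rm II}$, then (\ref{psi}) gives $\psi_\lambda=\sum f(\lambda_{\rm I},\lambda_{\rm II})\psi_{\lambda_{\rm I}}(x_{\rm I})\psi_{\lambda_{\rm II}}(x_{\rm II})$. Joining two intervals therefore corresponds to the product $*$.

Let $Z_I$ be the scalar product, namely (\ref{ME}) with $K=0$. Then $M_{[0,L]}=M_{[0,\delta]}*Z_{[\delta,L]}$. As $\delta\to0$, each member of $M_{[0,\delta]}$ tends to a finite combination of products of Taylor coefficients of the two wave functions. Calling this sequence of polynomials $T$, and applying the same argument on the line, we get
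\be
M_{[0,L]}=T*Z_{[0,L]},\qquad\cF=Z_-*T*Z_+ .
\ee
Here $Z_\pm$ are the scalar products on the positive and negative half-lines, with contributions at infinity discarded.

We use two classical formulas \cite{Gau,Ize,Kor,KBI}. For $n$ particles,
\be\label{izergin}
Z_+(\mu|\lambda)=Z_-(\lambda|\mu)=i^n\frac{\prod_{j,k}(\lambda_j-\mu_k+ic)}{\prod_{j<k}(\lambda_j-\lambda_k)(\mu_k-\mu_j)}\,\det_{j,k}\frac1{(\lambda_j-\mu_k)(\lambda_j-\mu_k+ic)} .
\ee
Collecting the contributions of the two ends of the interval gives
\be
Z_{[0,L]}=Z_+*Z_-^r,\qquad Z_-^r=Z_-\prod_j\frac{r(\lambda_j)}{r(\mu_j)},\qquad r(\lambda)=e^{i\lambda L}.
\ee
By (\ref{izergin}), the only singularities of $Z_\pm$ are simple poles at $\lambda_j=\mu_k$. For $\lambda_n,\mu_n\to\nu$, with primes denoting the remaining rapidities,
\be\label{res}
Z_+\simeq\frac{i\,f(\lambda',\nu)f(\nu,\mu')}{\lambda_n-\mu_n}\,Z_+(\mu'|\lambda'),\qquad Z_-\simeq-\frac{i\,f(\nu,\lambda')f(\mu',\nu)}{\lambda_n-\mu_n}\,Z_-(\mu'|\lambda').
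\ee

{\it Property (i).} Following Ref.~\cite{Kor}, let $r$ be any function that is analytic and non-zero near the real rapidities, and put $M[r]=T*Z_+*Z_-^r$. Each term has at most simple poles at $\lambda_j=\lambda_k$, $\mu_j=\mu_k$ and $\lambda_j=\mu_k$. The first two kinds cancel by symmetry. A pole at $\lambda_N=\mu_N=\nu$ occurs when both rapidities belong to $Z_+$ or both to $Z_-^r$. By (\ref{res}), these singular terms add up to
\be\label{recursion}
\frac{i\left[1-r(\lambda_N)/r(\mu_N)\right]}{\lambda_N-\mu_N}\,f(\lambda',\nu)f(\nu,\mu')\,M[\tilde r](\mu'|\lambda'),\qquad\tilde r(\lambda)=r(\lambda)S(\lambda-\nu),
\ee
where we used $f(\nu,\lambda)/f(\lambda,\nu)=S(\lambda-\nu)$. The residue vanishes. Hence $M[r]$ is analytic, also jointly with any parameters on which $r$ depends analytically.

For distinct $\lambda_j$, the value $M[r](\lambda|\lambda)$ is obtained by applying $\partial_{\mu_1}\cdots\partial_{\mu_N}$ to $M[r]\prod_j(\mu_j-\lambda_j)$, in which every term is regular at $\mu=\lambda$. So it is a rational function of $\lambda_j$, $r(\lambda_j)$ and $\ell_j=-ir'(\lambda_j)/r(\lambda_j)$, and is affine in each $\ell_j$. By (\ref{recursion}), the coefficient of $\ell_N$ is $\prod_{j<N}(1+c^2/\lambda_{jN}^2)\,M[\tilde r](\lambda'|\lambda')$.

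We define $\cN\cM_N^\cO(\lambda|z)$ as $M[r](\lambda|\lambda)$ with the substitutions
\be\label{subs}
r(\lambda_j)=\prod_{k\ne j}S(\lambda_{jk})^{-1},\qquad\ell_j=z_j-z_j^0 .
\ee
For a Bethe state, $r=e^{i\lambda L}$ satisfies (\ref{subs}) with $z$ given by (\ref{gaudin}), so this is $\langle\lambda|\cO|\lambda\rangle$. Since $-iS'/S=\varphi$, the function $\tilde r$ satisfies (\ref{subs}) for $N-1$ particles, with the same $z_1,\dots,z_{N-1}$. This proves (i).

{\it Property (ii).} Choose $r(\nu)=-\prod_kS(\nu-\lambda_k)^{-1}$. It satisfies (\ref{subs}) with $z=0$, and it is analytic and non-zero for all real $\nu$ and $\lambda_k$. Thus $\cN\cM_N^\cO(\lambda|0)$ is analytic on $\mathbb R^N$, including coinciding rapidities.

{\it Property (iii).} Choose $r$ constant near each $\lambda_j$, which corresponds to $z=z^0$. The first equation of (\ref{subs}) then holds both for $\lambda$ and for $\mu=\lambda+\epsilon$. It implies
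\be
f(\lambda_{\rm I},\lambda_{\rm II})\prod_{j\in{\rm II}}r(\lambda_j)=f(\lambda_{\rm II},\lambda_{\rm I}),\qquad f(\mu_{\rm II},\mu_{\rm I})\prod_{j\in{\rm II}}r(\mu_j)^{-1}=f(\mu_{\rm I},\mu_{\rm II}).
\ee
These relations move $Z_-$ from the right of the product to the left. Therefore $M[r](\lambda+\epsilon|\lambda)=\cF_N(\lambda+\epsilon|\lambda)$, which proves (\ref{symm}). The only denominators of this function are $\epsilon$, $\lambda_{jk}$ and $\lambda_{jk}\pm\epsilon$. Its Laurent coefficient of $\epsilon^0$ thus has poles only at $\lambda_{jk}=0$.

It remains to bound the degree. Expand the products in (\ref{psi}) for both wave functions in (\ref{ME}). Each term is a plane wave times some number $m$ of factors $c\,{\rm sgn}(\cdot)/(\text{rapidity difference})$. Its integral over $\mathbb R^{N-K}$ is the Fourier transform of a product of signs, at momenta $k_j$ of the form $\lambda_a-\mu_b$. For generic real rapidities, the Fourier transform in the sense of distributions agrees with discarding the contributions at infinity.

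Draw a graph with one vertex for each $y_j$, one root for all the points $x,x'$, and one edge for each sign. Suppose that a component does not contain the root. The product of signs is then invariant under a common translation of the $y_j$ in that component. Its Fourier transform is supported where the sum of their momenta vanishes, so the term is zero for generic rapidities. Only connected graphs contribute, and these have $m\ge N-K$.

By scaling, such a term contributes to a Taylor coefficient of order $s$ a homogeneous function of the rapidities of degree
\be
s-m-(N-K)\le s-2(N-K)\le D-2N .
\ee
Taking the coefficient of $\epsilon^0$ preserves this degree. This proves (iii) and completes the proof of Lemma 4.

\section{Short-distance expansion of the wave function}\label{app:wave}

We derive (\ref{square}). A common shift of the rapidities does not change $|\psi_\lambda|^2$, so take $\bar\lambda=0$. Then $\psi_\lambda$ is translation invariant, and $\nabla^2\psi_\lambda=-\sigma\psi_\lambda$ inside an ordering sector. The contact interaction imposes $(\partial_{j+1}-\partial_j)\psi_\lambda=c\psi_\lambda$ on the walls $x_{j+1}=x_j$.

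The function $\chi=e^{-cU/2}\psi_\lambda/n!$ therefore has vanishing normal derivative on the walls. Since $|\nabla U|^2=n(n^2-1)/3$, it satisfies
\be
\nabla^2\chi+c\,\nabla U\cdot\nabla\chi=-(\sigma-\sigma_0)\chi,\qquad\chi(0)=1 .
\ee
We have $\nabla^2V=2(n-1)$, $\nabla^2W=12U$ and $\nabla U\cdot\nabla V=2U$. Hence a solution through third order, obeying the boundary conditions, is
\be
\chi=1-\frac{\sigma-\sigma_0}{2(n-1)}\left(V-\frac c6W\right).
\ee
The lowest-order difference between two solutions is a translation-invariant harmonic polynomial with vanishing normal derivative on the walls. By the reflection principle it is symmetric. In degrees one to three, the only such polynomial is a multiple of $\sum_i(x_i-\bar x)^3$. Its coefficient is imaginary, because $\overline{\chi(x)}=\chi(-x)$, so it does not affect $|\chi|^2$ through third order. This gives (\ref{square}).

\end{document}
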